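\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\Tran}{\mathrm{Tran}}
\newcommand{\Cent}{\mathrm{Cent}}
\newcommand{\AZ}{\mathsf{A}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fn}{\widehat{\mathfrak{n}}}
\newcommand{\fg}{\widehat{\mathfrak{g}}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
\newcommand{\hpsi}{\widehat{\psi}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rk}{rk}

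\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{assumption}[thm]{Working Hypothesis}
\numberwithin{equation}{section}

\begin{document}

\title[Anti-tempered packets for reductive groups]
{On anti-tempered local Arthur packets and the local intertwining relation for reductive $p$-adic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu, Lo and Shahidi constructed the anti-tempered local Arthur packets of classical groups from the tempered ones. We carry this out for every connected reductive $p$-adic group, starting from tempered packets that satisfy the endoscopic character identities and a congruence on cuspidal supports, which is also necessary. The twisted character identities and the local intertwining relation pass to the new packets as well. The proof rests on an exact formula for the Aubert dual of a standard intertwining operator. It gives a duality theorem for arbitrary local Arthur parameters, in which the labels change by one explicit determinant character.
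\end{abstract}

\maketitle

\section{Introduction}

Arthur's conjectures (\cite{Art89}) describe the discrete automorphic spectrum of a reductive group in terms of local packets. These packets should satisfy ordinary and twisted endoscopic character identities, and a local intertwining relation. For quasi-split classical groups the conjectures are the subject of \cite{Art13, Mok15}. There, the passage from tempered to general packets begins with the anti-tempered ones, which are obtained by Aubert--Zelevinsky duality. The known treatments of this step depend on the combinatorics of classical groups. Our aim is to carry it out for all reductive groups.

Let $F$ be a finite extension of $\mathbb{Q}_p$ and $G$ a connected reductive group over $F$. Write $A_M$ for the maximal split central torus of a Levi subgroup $M$, and $i_P$, $r_P$ for normalized induction and Jacquet functors. For an irreducible representation $\pi$ of $G(F)$ with cuspidal support on $L$, put $d(\pi):=\dim A_L$. Its Aubert--Zelevinsky dual $\wh\pi$ is the irreducible representation given by
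\[ \inv_G(\pi):=\sum_{P=MN}(-1)^{\dim A_M}\, i_Pr_P(\pi)=(-1)^{d(\pi)}\wh\pi, \]
where $P$ runs over the standard parabolic subgroups. For a local Arthur parameter
\[ \psi:W_F\times\SL_2^D(\BC)\times\SL_2^A(\BC)\to{}^LG, \]
put $\hpsi(w,x,y):=\psi(w,y,x)$. The parameters $\psi$ and $\hpsi$ have the same component group $\CS_\psi$, and $\psi$ is called anti-tempered if $\hpsi$ is tempered. The following theorem corrects \cite[Lemma 7.1.1]{Art13}. It builds on \cite{Hir04, Moe06, MW06, Xu17}.

\begin{thm}[{\cite[Theorem 5.9, Proposition 5.8]{LLS24}}]\label{thm LLS}
Let $G$ be a pure inner form of a quasi-split classical group, $\phi$ a tempered parameter and $\psi=\wh\phi$. There is an explicit character $\varepsilon^{M/MW}_\psi$ of $\CS_\psi$ such that the representations
$\pi(\psi,\rho\,\varepsilon_\psi^{M/MW})=\wh{\pi(\phi,\rho)}$
satisfy the endoscopic character identities for $\psi$.
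\end{thm}

The proof reduces to two identities of signs, \cite[Lemma 5.7, Proposition 5.8]{LLS24}, and their validity for other groups is left open in \cite[\S 5.4]{LLS24}. For quasi-split classical groups, Theorem \ref{thm LLS} was also obtained by Atobe, Gan, Ichino, Kaletha, M\'inguez and Shin (\cite{AGIKMS}). They prove the anti-tempered local intertwining relation as well, through a detailed study of Jacquet modules. More recently, that relation was proved for inner forms of $\GL_N$ in \cite{AKMS26}, Aubert duality was extended to disconnected groups in \cite{CK26}, and Takanashi constructed the Arthur packets of $G_2$ in \cite{Tak26}. For a microlocal approach to the duality for unipotent representations, see \cite{AO26}.

We now define the character that replaces $\varepsilon_\psi^{M/MW}$. Let $\fh_\psi$ be the space of $\psi(W_F)$-invariants in $\fg=\mathrm{Lie}(\wh G)$. Let $\fz_\psi\subseteq\fh_\psi$ be the subspace fixed by the upper triangular unipotent subgroups of both copies of $\SL_2(\BC)$. For $s$ centralizing $\psi$, put
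\begin{equation}\label{eq signs}
\ell(\psi):=\dim\fz_\psi,\qquad \varepsilon_\psi(s):=\det\big(\Ad(s)\mid\fz_\psi\big).
\end{equation}
If $\eta_\psi$ is the stable character attached to $\psi$, we attach to $\hpsi$ the character
\begin{equation}\label{eq eta}
\eta_{\hpsi}:=(-1)^{\ell(\psi)}\inv(\eta_\psi),
\end{equation}
and likewise on endoscopic groups. For tempered $\psi$ this is the definition proposed in \cite[\S 5.4]{LLS24}.

For a general group the tempered packets have to be taken as input. The generalized Springer correspondence attaches to an enhanced tempered parameter $(\phi,\rho)$ an integer $d(\phi,\rho)$, recalled in \S\ref{sec def signs}. The cuspidal support conjecture of Aubert, Moussaoui and Solleveld (\cite{AMS18}) predicts that $d(\pi(\phi,\rho))=d(\phi,\rho)$. Only the parity of these integers matters here.

\begin{thm}[Theorem \ref{thm main}]\label{thm main intro}
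Let $G$ be any connected reductive group over $F$. Let $\phi$ be a tempered parameter whose packet satisfies the endoscopic character identities, and let $\psi=\wh\phi$.
\begin{enumerate}
\item With the stable characters \eqref{eq eta}, a packet for $\psi$ satisfying the endoscopic character identities exists if and only if $d(\pi(\phi,\rho))\equiv d(\phi,\rho)\pmod 2$ for all $\rho$. It is then given by
\[ \pi(\psi,\rho\otimes\varepsilon_\psi)=\wh{\pi(\phi,\rho)}. \]
\item Under this congruence, each twisted character identity for $\phi$ implies the corresponding identity for $\psi$.
\item If $\phi$ comes from a Levi subgroup $M$ for which the congruence holds, then the local intertwining relation for $\phi$ and $P=MN$ implies that for $\psi$ and the opposite parabolic subgroup $\ov P$.
\end{enumerate}
\end{thm}

This is a special case of a duality theorem for arbitrary local Arthur parameters (Theorem \ref{thm duality}). For classical groups, we deduce the following extension of Theorem \ref{thm LLS}, which needs no hypothesis beyond the results of \cite{Art13, Mok15, AGIKMS}.

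\begin{thm}[Theorem \ref{thm classical}]\label{thm classical intro}
For every local Arthur parameter $\psi$ of a quasi-split classical group, the stable characters of Arthur and Mok satisfy \eqref{eq eta}, and
$\pi(\hpsi,\rho\,\varepsilon_\psi)=\wh{\pi(\psi,\rho)}$.
\end{thm}

These signs are computed in \cite[\S 4]{AGIKMS} for tempered parameters and one further family. For symplectic and orthogonal groups, the dual of a member of a packet can also be found from M{\oe}glin's parametrization (see \cite{Xu17} and \cite[Theorem 6.2]{Ato22}). Theorem \ref{thm classical intro} gives a closed formula on the dual group.

Apart from linear algebra (Lemma \ref{lem sign}), the proofs consist of three steps. None of them uses the local Langlands correspondence.
\begin{enumerate}
\item (Proposition \ref{prop parity}) We show that $\phi(1,-1,1)$ acts on $\rho$ by the sign $(-1)^{\dim\fh_\phi+d(\phi,\rho)}$. The proof uses an action of $\mathfrak{sl}_2$ on cuspidal $D$-modules and no classification.
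\item (Proposition \ref{prop transfer}) The operator $\inv$ commutes with endoscopic transfer. This is due to Hiraga (\cite{Hir04}), and to Xu (\cite[Appendix A]{Xu17}) for quasi-split twisted groups. We give a short proof in the generality we need.
\item (Theorem \ref{thm J}, Proposition \ref{prop intertwining}) The Aubert functor carries the standard intertwining operator $J_{Q|P}(\pi)$ exactly to $J_{\ov Q|\ov P}(\wh\pi)$. A compatibility up to an undetermined scalar is proved in \cite[Appendix B]{AGIKMS}. The exact formula reduces the local intertwining relation to a quotient of local factors, which turns out to be a quotient of two determinants \eqref{eq signs}.
\end{enumerate}

The paper is organized as follows. Sections \ref{sec groups} and \ref{sec parameters} fix the notation and state the identities to be proved. Section \ref{sec example} gives two examples. In \S\ref{sec construction} we deduce the main theorems from the three steps, which are proved in \S\S\ref{sec parity}--\ref{sec intertwining}. Classical groups are treated in \S\ref{sec classical}.

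\section{Reductive groups and their representations}\label{sec groups}

\subsection{Twisted spaces}
Let $\wt G$ be a twisted space over $G$ in the sense of \cite[I.1.1]{MW16}. In particular $\wt G(F)\neq\emptyset$, and the automorphism $\theta$ that $\wt G$ induces on the based root datum has finite order. The case $\wt G=G$ is included. An \emph{extension} of a representation $(\pi,V)$ of $G(F)$ is a map $\wt\pi:\wt G(F)\to\GL(V)$ with $\wt\pi(g\delta g')=\pi(g)\wt\pi(\delta)\pi(g')$. If $\pi$ has finite length, then $\wt\pi$ has a character $\tr\wt\pi$.

We fix a maximal split torus of $G$ and Haar measures on its root subgroups. Levi subgroups are taken to contain this torus, and unipotent radicals carry the product measures. We put $\fa_M:=X_*(A_M)\otimes\R$.

\subsection{The Aubert functor}\label{sec functor}
Let $V$ be a smooth representation of $G(F)$, and $Q$ a parabolic subgroup with unipotent radical $N_Q$. We view $X_Q(V):=i_Qr_QV$ as the space of smooth sections $Q'\mapsto v_{Q'}\in V_{N_{Q'}}$ on the set of conjugates of $Q$. Let $o_Q$ be the complex orientation line of $\fa_Q:=\fa_{Q/N_Q}$. Both $X_Q(V)$ and $o_Q$ depend only on the conjugacy class of $Q$.

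Suppose that $Q'\subset Q$ and $\dim\fa_{Q'}=\dim\fa_Q+1$. The projection $V_{N_Q}\to V_{N_{Q'}}$ gives a map $X_Q(V)\to X_{Q'}(V)$. We map $o_Q$ to $o_{Q'}$ by $o\mapsto x\wedge o$, where $x\in\fa_{Q'}$ is positive on the roots in $N_{Q'}/N_Q$. These maps define the differential $\partial$ of Aubert's complex
\[ C^k(V):=\bigoplus_{\dim\fa_Q=k}X_Q(V)\otimes o_Q, \]
in which the sum is over conjugacy classes.

Let $\mathrm{Rep}_d(G)$ be the category of smooth representations all of whose irreducible subquotients have $d(\pi)=d$. The category of smooth representations is the product of the $\mathrm{Rep}_d(G)$, and $i_P$, $r_P$ preserve the index $d$. We write $(-1)^d$ also for the operator acting by this sign on $\mathrm{Rep}_d(G)$. For $V\in\mathrm{Rep}_d(G)$ we have $C^k(V)=0$ for $k>d$, and we put
\[ \AZ V:=C^d(V)/\partial C^{d-1}(V). \]
This functor is right exact and commutes with direct sums. For $V$ of finite length the complex is exact in degrees less than $d$, and $\AZ\pi\cong\wh\pi$ for irreducible $\pi$ (\cite[Theorem 3.6, Corollary 3.9]{Aub95}). Moreover, $\inv$ commutes with parabolic induction (\cite[Theorem 1.7]{Aub95}).

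The construction is functorial for automorphisms of $G$. Hence an extension $\wt\pi$ of $\pi$ gives an extension $\AZ\wt\pi$ of $\AZ\pi$. Up to the line $o_G$, this is the construction of \cite{CK26}. Let $\pi$ have finite length and take the alternating trace on $C^\bullet(\pi)$. Only the $\theta$-stable classes $Q$ contribute, and for these $(-1)^{\dim\fa_Q}\det(\theta\mid\fa_Q)=(-1)^{\dim\fa_Q^\theta}$. Therefore
\begin{equation}\label{eq Lefschetz}
\tr\big((-1)^d\AZ\wt\pi\big)=\inv_{\wt G}(\tr\wt\pi):=\sum_{\theta Q=Q}(-1)^{\dim\fa_Q^\theta}\tr(i_Qr_Q\wt\pi).
\end{equation}

\subsection{Intertwining operators}\label{sec operators}
Let $P$ and $Q$ have the same Levi factor $M$, and let $\pi$ be a representation of $M(F)$ of finite length. For $\nu\in\fa_{M,\BC}^*$, the standard operator $J_{Q|P}(\pi_\nu):i_P\pi_\nu\to i_Q\pi_\nu$ is the rational continuation of
\[ J_{Q|P}f(g)=\int_{N_Q\cap\ov N_P}f(xg)\,dx. \]
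We use its functoriality in $\pi$, its compatibility with induction in stages, and its factorization along minimal galleries (\cite[\S IV]{Wal03}).

Let $\wt M$ be a component of the normalizer of $M$ in $\wt G$ with $\wt M(F)\ne\emptyset$, and let $\wt\pi$ extend $\pi$ to $\wt M(F)$. Then $Q=n^{-1}Pn$ is independent of $n\in\wt M(F)$. Let $c(n)$ be the Jacobian of $\Ad(n):N_Q\to N_P$, and define
\[ T_n:i_Q\pi\to i_P\pi,\qquad T_nf(g):=c(n)^{1/2}\,\wt\pi(n)f(n^{-1}gn). \]
This map intertwines $g$ with $ngn^{-1}$, and $T_{mn}=(i_P\pi)(m)T_n$ for $m\in M(F)$.

\section{Parameters, component groups, and character identities}\label{sec parameters}

\subsection{Local Arthur parameters}
All parameters are bounded on $W_F$. Write $S_a$ for the $a$-dimensional irreducible representation of $\SL_2(\BC)$, and $\phi_\psi$ for the $L$-parameter associated to $\psi$.

We realize $G$ as a rigid inner twist of its quasi-split form $G^*$, and fix a Whittaker datum for $G^*$ (\cite{Kal16}). This involves a finite central cover of $\wh G$, which can be taken trivial for pure inner forms. Let $S_\psi$ be the preimage of $\Cent(\psi,\wh G)$ in this cover, and $\CS_\psi:=\pi_0(S_\psi)$. The letter $\rho$ denotes an irreducible representation of $\CS_\psi$ with the central character prescribed by the inner twist. Both copies of $\SL_2(\BC)$ lift uniquely to the cover, so
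\[ s_\psi:=\psi(1,1,-1),\qquad s_{\hpsi}:=\psi(1,-1,1) \]
are central elements of $S_\psi$. We write $\rho(s_\psi)$ and $\rho(s_{\hpsi})$ for the signs by which they act. Finally, $\wt S_\psi$ is the centralizer of $\psi$ in the dual twisted space $\wh G\,\wh\theta$.

\subsection{Endoscopic groups}
A semisimple element $s$ of $S_\psi$ or $\wt S_\psi$ defines an endoscopic datum, through the subgroup $\Cent(s,\wh G)^\circ\psi(W_F)$ of ${}^LG$. Choose a $z$-pair for it with bounded $L$-embedding (\cite[\S 2.2]{KS99}). We write $G'$ for the $z$-extension, $Z'$ for its kernel, and $\psi'$ for the resulting parameter of $G'$. Then
\begin{equation}\label{eq ell prime}
\ell(\psi')=\dim\fz_\psi^s+\dim A_{Z'}.
\end{equation}
Let $\Tran_s$ be the transfer of stable distributions from $G'$ to $\wt G$. For $s\in S_\psi$ it is normalized as in \cite{Kal16}. In the twisted case any normalization of the transfer factor may be fixed. The pair $(\hpsi,s)$ defines the same datum, and we make the same choices for it.

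\subsection{Characterization of packets}\label{sec identities}
Let $e(G)$ be the Kottwitz sign.

\begin{defn}\label{def packet}
Suppose that stable virtual characters $\eta_{\psi'}$ are given. A \emph{packet} for $\psi$ is a semisimple representation
$\Pi_\psi=\bigoplus_\rho\rho\boxtimes\pi(\psi,\rho)$
of $\CS_\psi\times G(F)$, of finite length, such that for all semisimple $s\in S_\psi$,
\begin{equation}\label{E}
\Tran_s(\eta_{\psi'})=e(G)\sum_\rho\tr\rho(s_\psi s)\,\tr\pi(\psi,\rho).\tag{E}
\end{equation}
\end{defn}

The existence of a packet is the analogue for $G$ of Parts (b-1) and (b-2) of \cite[Conjecture 5.1]{LLS24}. Part (a) of that conjecture concerns twisted transfer. For semisimple $s\in\wt S_\psi$, the \emph{twisted character identity} reads
\begin{equation}\label{T}
\Tran_s(\eta_{\psi'})=e(G)\tr\big(s_\psi\wt\Pi_{\psi,s}\big),\tag{T}
\end{equation}
where $\wt\Pi_{\psi,s}$ is an extension to $\wt G(F)$ of the $G(F)$-representation $\Pi_\psi$.

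Now suppose that $\psi$ comes from a parameter $\psi_M$ of a Levi subgroup $M$, and that $s$ normalizes ${}^LM$. Let $\wt M$ be the component of the normalizer of $M$ in $\wt G$ dual to $\wh Ms$, and let $P$, $Q$ be as in \S\ref{sec operators}. Then $\Ad(s)$ or its inverse carries $\fn_P$ to $\fn_Q$. Put $\fv:=\fn_P\cap\fn_{\ov Q}$ and
\[ \mathcal R_{Q|P}(\pi,\psi):=\left.\frac{\epsilon(0,\fv\circ\phi_{\psi_M,\nu})\,L(1,\fv\circ\phi_{\psi_M,\nu})}{L(0,\fv\circ\phi_{\psi_M,\nu})}\,J_{Q|P}(\pi_\nu)\right|_{\nu=0}, \]
for a fixed additive character. We say that this operator is \emph{defined} if the product is holomorphic and invertible at $\nu=0$. In that case,
\[ \CI_P(\wt\pi,\psi)(n):=\lambda^{-1}\,T_n\circ\mathcal R_{Q|P}(\pi,\psi),\qquad n\in\wt M(F), \]
determines an extension of $i_P\pi$ to $\wt G(F)$. Here $\lambda$ is the Langlands constant attached to the roots that are positive for $P$ and negative for $Q$; it is the same for $P$ and $\ov P$. This is Arthur's normalization (\cite[\S 2.3]{Art13}). When $\wt G=G$, the extension is the composite of $i_P\pi$ with his normalized self-intertwining operator. The \emph{local intertwining relation} (cf.\ \cite[\S 2.4]{Art13}) asserts that $\mathcal R_{Q|P}(\Pi_{\psi_M},\psi)$ is defined and that
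\begin{equation}\label{I}
\Tran_s(\eta_{\psi'})=e(G)\tr\CI_P\big(s_\psi\wt\Pi_{\psi_M,s},\psi\big).\tag{I}
\end{equation}
The extension $\wt\Pi_{\psi_M,s}$ is the one occurring in \eqref{T} for $\wt M$. Note that \eqref{T} is the case $M=G$ of \eqref{I}.

\begin{remark}\label{rmk opposite}
Arthur's normalizations use a pinning $\{X_\alpha\}$ of $G^*$ for which $P$ is standard. Then $\ov P$ is standard for the pinning $\{-X_{-\alpha}\}$, which gives the same Tits lifts and the same measures. The two pinnings are conjugate under the Tits lift of the longest Weyl element, which is fixed by all pinned automorphisms. The same is true inside $M$. So the Whittaker normalizations agree as well, and replacing $P$ by $\ov P$ leads from one instance of \eqref{I} to another.
\end{remark}

\section{Two examples}\label{sec example}

\subsection{\texorpdfstring{An example on $\mathrm{PGL}_2(F)$}{An example on PGL(2)}}
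Theorem \ref{thm main intro} needs some condition on cuspidal supports. Indeed, every discrete parameter of $\mathrm{PGL}_2$ has central centralizer. So the identities \eqref{E} remain true if we interchange the Steinberg representation with a supercuspidal representation $\pi$ in the local Langlands correspondence. The parameter $\phi=1\otimes S_2\otimes S_1$ then has $\eta_\phi=\pi$ and $\ell(\phi)=1$. This gives $\eta_{\wh\phi}=-\pi$, which is not the stable character of a packet.

\subsection{\texorpdfstring{An example on $\SO_5(F)$}{An example on SO(5)}}
Let $\psi=1\otimes S_2\otimes S_1+1\otimes S_1\otimes S_2$, which is conjugate to $\hpsi$. Its packet on split $\SO_5(F)$ is the Saito--Kurokawa packet. The two members have different labels, and their minimal Jacquet modules are $|\cdot|^{-1/2}\otimes|\cdot|^{1/2}$ and $|\cdot|^{1/2}\otimes|\cdot|^{-1/2}$. Hence duality interchanges them. On the dual side,
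\[ \fh_\psi=\mathfrak{sp}_4(\BC)=S_3\otimes S_1+S_1\otimes S_3+S_2\otimes S_2, \]
and $s_\psi$ acts on the three summands by $1,1,-1$. Thus $\varepsilon_\psi(s_\psi)=-1$, as required. The determinant of $s_\psi$ on $\fh_\psi$ is $1$, so $\fz_\psi$ cannot be replaced by $\fh_\psi$ in \eqref{eq signs}.

\section{Construction of anti-tempered local Arthur packets}\label{sec construction}

\subsection{Definition of signs}\label{sec def signs}
We define $\ell(\psi)$ and $\varepsilon_\psi(s)$ by \eqref{eq signs}, for $s$ in $S_\psi$ or $\wt S_\psi$. They do not change when $\psi$ is replaced by $\hpsi$.

\begin{lemma}\label{lem sign}
Let $\psi$ be any local Arthur parameter.
\begin{enumerate}
\item For semisimple $s$ we have $\varepsilon_\psi(s)=(-1)^{\ell(\psi)+\dim\fz_\psi^s}$. In particular, $\varepsilon_\psi$ is a quadratic character of $\CS_\psi$, trivial on elements that are central in $\wh G$.
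\item We have $\varepsilon_\psi(s_\psi)=\varepsilon_\psi(s_{\hpsi})=(-1)^{\ell(\psi)+\dim\fh_\psi}$.
\item If $\psi$ comes from $\psi_M$, then $\ell(\psi)\equiv\ell(\psi_M)$ and $\dim\fh_\psi\equiv\dim\fh_{\psi_M}$ modulo $2$.
\item In the setting of \eqref{I}, we have $\varepsilon_\psi(s)\varepsilon_{\psi_M}(s)=(-1)^m$, where $m$ is the number of summands $1\otimes S_a\otimes S_b$ of $\fv\circ\psi_M$ with $a+b$ even.
\end{enumerate}
\end{lemma}

\begin{proof}
The space $\fg$ has a non-degenerate symmetric form invariant under ${}^LG$ and $\wh\theta$. On the derived algebra, take the Killing form. On the center, average a positive definite form on the real span of the cocharacters over the finite group generated by $\wh\theta$ and the Galois action. The form is non-degenerate on
\[ \fh_\psi=\bigoplus_{a,b}U_{a,b}\otimes S_a\otimes S_b. \]
It induces a non-degenerate $s$-invariant form on each $U_{a,b}$, which is symmetric if $a+b$ is even and alternating otherwise. Also $\fz_\psi\cong\bigoplus U_{a,b}$. So the eigenvalues of $s$ on $\fz_\psi$ other than $\pm1$ occur in pairs $x,x^{-1}$, which proves (1).

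The elements $s_\psi$ and $s_{\hpsi}$ act on $U_{a,b}$ by $(-1)^{b-1}$ and $(-1)^{a-1}$, and $\dim U_{a,b}$ is even when $a+b$ is odd. Hence all three signs in (2) equal $(-1)^k$, where $k=\sum_{a,b\text{ even}}\dim U_{a,b}$.

The decomposition $\fg=\wh{\mathfrak m}\oplus\fn_P\oplus\fn_{\ov P}$ gives $U_{a,b}=U^M\oplus U^P\oplus U^{\ov P}$. Here $U^P$ is a Lagrangian subspace of $U':=(U^M)^\perp=U^P\oplus U^{\ov P}$, which proves (3). In (4), the element $s$ preserves $U'$, and $s^{\pm1}U^P=U^Q$. If $a+b$ is odd, then $\det(s\mid U')=1$. If $a+b$ is even, the description of the two families of Lagrangians in a quadratic space gives
\[ \det(s\mid U')=(-1)^{\dim U^P/(U^P\cap U^Q)}. \]
The exponent is the multiplicity of $1\otimes S_a\otimes S_b$ in $\fv$. This proves (4).
\end{proof}

\begin{remark}\label{rmk compare}
Let $\psi$ be anti-tempered. Then $s_{\hpsi}=1$, so $\varepsilon_\psi(s_\psi)=1$ and $\ell(\psi)\equiv\dim\fh_\psi\equiv\rk\fh_\psi \pmod 2$. The Lie algebra of $\Cent(\phi_\psi,\wh G)$ is a Levi subalgebra of $\fh_\psi$. Hence $\rk\fh_\psi=\dim A_{M_{\phi_\psi}}$, where $M_{\phi_\psi}$ is a minimal Levi subgroup of $G^*$ through which $\phi_\psi$ factors. So the sign $\beta(\phi_\psi)$ of \cite{LLS24} is $(-1)^{\rk_FG^*+\ell(\psi)}$, and $\varepsilon_\psi$ is the product of signs that defines $\varepsilon_\psi^{M/MW}$. Thus \cite[Lemma 5.7]{LLS24} holds for every reductive group.
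\end{remark}

Next let $\phi$ be tempered. Let $H_\phi$ be the connected subgroup with Lie algebra $\fh_\phi$ in the cover of $\wh G$. The Deligne $\SL_2(\BC)$ defines a nilpotent element $e\in\fh_\phi$, and $\pi_0(\Cent(e,H_\phi))$ is a normal subgroup of $\CS_\phi$. An irreducible constituent of the restriction of $\rho$ gives a local system on the orbit of $e$. By \cite{Lus84}, its intersection complex is a summand of the complex induced from a cuspidal local system of a Levi subgroup $\mathcal L\subseteq H_\phi$, which is unique up to conjugacy. Put
\[ d(\phi,\rho):=\dim Z(\mathcal L). \]
The constituents are conjugate under $S_\phi$, so their choice does not matter.

\subsection{Three propositions}
The following statements are proved in \S\ref{sec parity}, \S\ref{sec transfer} and \S\ref{sec intertwining}, respectively.

\begin{prop}\label{prop parity}
For a tempered parameter $\phi$ and any $\rho$, we have
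\[ \rho(s_{\wh\phi})=(-1)^{\dim\fh_\phi+d(\phi,\rho)}. \]
\end{prop}

\begin{prop}\label{prop transfer}
Let $\eta$ be a stable virtual character of $G'(F)$ whose transfer is a virtual character of $\wt G(F)$. Then $\inv_{G'}(\eta)$ is stable, and
\[ \Tran_s(\inv_{G'}\eta)=(-1)^{\dim A_{Z'}}\inv_{\wt G}(\Tran_s\eta). \]
\end{prop}

\begin{prop}\label{prop intertwining}
In the setting of \eqref{I}, let $\wt\pi$ be an extension to $\wt M(F)$ of a semisimple representation $\pi$ of finite length. If $\mathcal R_{Q|P}(\pi,\psi)$ is defined, then so is $\mathcal R_{\ov Q|\ov P}(\AZ\pi,\hpsi)$, and
\[ \AZ\,\CI_P(\wt\pi,\psi)\cong\varepsilon_\psi(s)\,\varepsilon_{\psi_M}(s)\cdot\CI_{\ov P}(\AZ\wt\pi,\hpsi). \]
\end{prop}

\subsection{Duality for arbitrary parameters}
From the objects attached to $\psi$ we define objects attached to $\hpsi$:
\begin{equation}\label{eq dual objects}
\begin{gathered}
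\eta_{\hpsi'}:=(-1)^{\ell(\psi')}\inv_{G'}(\eta_{\psi'}),\\
\Pi_{\hpsi}:=\varepsilon_\psi\otimes\AZ\Pi_\psi,\qquad
\wt\Pi_{\hpsi,s}:=\varepsilon_\psi(s)\,\AZ\wt\Pi_{\psi,s}.
\end{gathered}
\end{equation}
We say that a packet $\Pi_\psi$ satisfies the \emph{parity condition} if
\begin{equation}\label{P}
\rho(s_\psi s_{\hpsi})=(-1)^{\dim\fh_\psi+d(\pi)}\quad\text{for all irreducible }\pi\subseteq\pi(\psi,\rho).\tag{P}
\end{equation}

\begin{thm}\label{thm duality}
Let $\psi$ be any local Arthur parameter of a connected reductive group $G$.
\begin{enumerate}
\item Let $\Pi_\psi$ be a packet. Then the $\eta_{\hpsi'}$ are stable, and the equations \eqref{E} for $\hpsi$ have exactly one solution in virtual representations, namely
\begin{equation}\label{eq virtual}
\pi(\hpsi,\rho\otimes\varepsilon_\psi)=(-1)^{\dim\fh_\psi}\rho(s_\psi s_{\hpsi})\,\inv_G\,\pi(\psi,\rho).
\end{equation}
This solution is a packet if and only if $\Pi_\psi$ satisfies \eqref{P}. It is then the representation $\Pi_{\hpsi}$ of \eqref{eq dual objects}, and it satisfies \eqref{P}.
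\item If $\Pi_\psi$ satisfies \eqref{P}, then \eqref{T} for $(\psi,s)$ implies \eqref{T} for $(\hpsi,s)$.
\item If $\Pi_{\psi_M}$ satisfies \eqref{P}, then \eqref{I} for $(\psi,s,P)$ implies \eqref{I} for $(\hpsi,s,\ov P)$.
\end{enumerate}
\end{thm}

\begin{proof}
In all three parts, Proposition \ref{prop transfer}, \eqref{eq ell prime} and Lemma \ref{lem sign}(1) show that $\eta_{\hpsi'}$ is stable and that
\begin{equation}\label{eq key}
\Tran_s(\eta_{\hpsi'})=(-1)^{\ell(\psi)}\varepsilon_\psi(s)\,\inv_{\wt G}(\Tran_s\eta_{\psi'}).
\end{equation}

For (1), substitute \eqref{E} into \eqref{eq key}. Since $(-1)^{\ell(\psi)}=(-1)^{\dim\fh_\psi}\varepsilon_\psi(s_{\hpsi})$ by Lemma \ref{lem sign}(2), the right hand side becomes
\[ e(G)\sum_\rho\tr(\rho\otimes\varepsilon_\psi)(s_{\hpsi}s)\cdot(-1)^{\dim\fh_\psi}\rho(s_\psi s_{\hpsi})\,\inv_G\tr\pi(\psi,\rho). \]
Twisting by $\varepsilon_\psi$ preserves the prescribed central character, so \eqref{eq virtual} is a solution. It is unique, because the irreducible characters of $\CS_\psi$ are linearly independent. An irreducible $\pi\subseteq\pi(\psi,\rho)$ contributes
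\[ (-1)^{\dim\fh_\psi+d(\pi)}\rho(s_\psi s_{\hpsi})\,\wh\pi \]
to \eqref{eq virtual}, and distinct $\pi$ have distinct duals. So all coefficients are non-negative exactly when \eqref{P} holds. The last assertion follows from $d(\wh\pi)=d(\pi)$ and $\varepsilon_\psi(s_\psi s_{\hpsi})=1$.

Part (2) is the case $M=G$ of (3). For (3), Condition \eqref{P} and Lemma \ref{lem sign}(2), (3) give an equality of operators on $\Pi_{\psi_M}$,
\[ (-1)^{\ell(\psi)}(-1)^d\,s_\psi=\varepsilon_{\psi_M}(s_{\hpsi})\,s_{\hpsi}. \]
The functor $\AZ$ turns the right hand side into the action of $s_{\hpsi}$ on $\Pi_{\hpsi_M}$. Hence
\begin{equation}\label{eq on M}
(-1)^{\ell(\psi)}\varepsilon_{\psi_M}(s)(-1)^d\AZ\big(s_\psi\wt\Pi_{\psi_M,s}\big)=s_{\hpsi}\wt\Pi_{\hpsi_M,s}.
\end{equation}
We now apply \eqref{eq key}, \eqref{I} and \eqref{eq Lefschetz}, then Proposition \ref{prop intertwining}, and then \eqref{eq on M}:
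\begin{align*}
e(G)\Tran_s(\eta_{\hpsi'})
&=(-1)^{\ell(\psi)}\varepsilon_\psi(s)\tr\Big((-1)^d\AZ\,\CI_P\big(s_\psi\wt\Pi_{\psi_M,s},\psi\big)\Big)\\
&=(-1)^{\ell(\psi)}\varepsilon_{\psi_M}(s)\tr\CI_{\ov P}\Big((-1)^d\AZ\big(s_\psi\wt\Pi_{\psi_M,s}\big),\hpsi\Big)\\
&=\tr\CI_{\ov P}\big(s_{\hpsi}\wt\Pi_{\hpsi_M,s},\hpsi\big).
\end{align*}
This is \eqref{I} for $(\hpsi,s,\ov P)$. By (2) applied to $\wt M$, the extension $\wt\Pi_{\hpsi_M,s}$ is again the one normalized by \eqref{T}.
\end{proof}

\subsection{Anti-tempered packets}
Consider the following conditions on a tempered parameter $\phi$.

\begin{assumption}\label{assu}\
\begin{enumerate}
\item[(a)] Stable characters $\eta_{\phi'}$ and a packet $\Pi_\phi$ are given, and each $\pi(\phi,\rho)$ is irreducible.
\item[(b)] For all $\rho$, we have $d(\pi(\phi,\rho))\equiv d(\phi,\rho)\pmod 2$.
\end{enumerate}
\end{assumption}

Part (a) belongs to the refined local Langlands conjecture (\cite[\S 5.4]{Kal16}). As for (b), the cuspidal support of $(\phi,\rho)$ defined in \cite[\S 7]{AMS18} (see \cite{DS24} for rigid inner forms) is a parameter of the Levi subgroup $L$ with ${}^LL=\Cent(Z(\mathcal L)^\circ,{}^LG)$, and $\dim A_L=d(\phi,\rho)$. So (b) holds for any correspondence that respects cuspidal supports.

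\begin{thm}\label{thm main}
Let $G$ be a connected reductive group over $F$. Let $\phi$ be a tempered parameter satisfying Working Hypothesis \ref{assu}(a), and let $\psi=\wh\phi$.
\begin{enumerate}
\item The $\eta_{\psi'}$ are stable, and the unique virtual solution of \eqref{E} for $\psi$ is given by
\begin{equation}\label{eq final}
\rho(s_\psi)\,\pi(\psi,\rho\otimes\varepsilon_\psi)=(-1)^{\dim\fh_\psi+d(\pi(\phi,\rho))}\,\wh{\pi(\phi,\rho)}.
\end{equation}
It is a packet if and only if (b) holds, and then $\pi(\psi,\rho\otimes\varepsilon_\psi)=\wh{\pi(\phi,\rho)}$.
\item If (b) holds, then \eqref{T} for $(\phi,s)$ implies \eqref{T} for $(\psi,s)$.
\item If $\phi$ comes from a parameter $\phi_M$ satisfying (a) and (b), then \eqref{I} for $(\phi,s,P)$ implies \eqref{I} for $(\psi,s,\ov P)$.
\end{enumerate}
\end{thm}

\begin{proof}
We have $s_\phi=1$. By Proposition \ref{prop parity}, Condition \eqref{P} for $\Pi_\phi$ is therefore equivalent to (b), and likewise for $\Pi_{\phi_M}$. Now apply Theorem \ref{thm duality} to $\phi$.
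\end{proof}

For quasi-split classical groups, \eqref{eq final} is the formula of \cite[Theorem 1.3]{LLS24}, by Remark \ref{rmk compare}. For these groups and their pure inner forms, Condition \eqref{P} for tempered packets is verified in \cite[\S 7]{LLS24}. So Part (3) derives the anti-tempered local intertwining relation from the tempered one for all of them. The quasi-split case of this is the third main theorem of \cite{AGIKMS}.

\section{\texorpdfstring{Proof of Proposition \ref{prop parity}}{Proof of the parity formula}}\label{sec parity}

Put $H=H_\phi$ and $\fh=\fh_\phi$, and let $\varphi:\SL_2(\BC)\to H$ be the Deligne $\SL_2(\BC)$. Let $\mathcal F$ be the intersection complex used to define $d(\phi,\rho)$.

\subsection{Reduction to cuspidal local systems}
Let $H\times\BC^\times$ act on $\fh$ by $(g,t)x=t^2\Ad(g)x$. The stabilizer of $e$ is the semidirect product of $\Cent(e,H)$ with the torus
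\[ \{(\varphi(\mathrm{diag}(t^{-1},t)),t)\mid t\in\BC^\times\}. \]
So it has the same component group as $\Cent(e,H)$, and $\mathcal F$ is $H\times\BC^\times$-equivariant. The element $(1,-1)$ acts trivially on $\fh$, hence by a scalar on $\mathcal F$. It lies in the same component of the stabilizer as $(\varphi(-1),1)$, so this scalar is $\rho(s_{\wh\phi})$.

The maps that define parabolic induction from $\mathrm{Lie}(\mathcal L)$ to $\fh$ are $\BC^\times$-equivariant, and $-1$ acts trivially on all the varieties involved. An equivariant structure on a perverse sheaf is unique for a connected group. Hence $-1\in\BC^\times$ acts on $\mathcal F$ by the same scalar as on the cuspidal perverse sheaf $\mathcal C$ from which it is induced.

We regard $\mathcal C$ as a sheaf on the derived algebra $\mathfrak l$ of $\mathrm{Lie}(\mathcal L)$. Its dimension $n$ satisfies $n\equiv\dim\fh+d(\phi,\rho)\pmod 2$. So it remains to show that $-1$ acts on $\mathcal C$ by $(-1)^n$.

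\subsection{The cuspidal case}
Let $\mathcal M$ be the module over the Weyl algebra of $\mathfrak l$ that corresponds to $\mathcal C$ under the Riemann--Hilbert correspondence. It is supported on the nilpotent cone. Since $\mathcal C$ is cuspidal, its Fourier transform is also supported on the nilpotent cone (\cite{Lus87}; see \cite{Mir04, Gun18} for the complex case). Choose orthonormal coordinates $x_i$ for the Killing form, and put
\[ \mathsf e:=\tfrac12\sum x_i^2,\qquad \mathsf f:=-\tfrac12\sum\partial_i^2,\qquad \mathsf h:=[\mathsf e,\mathsf f]=\sum x_i\partial_i+\tfrac n2. \]
This is an $\mathfrak{sl}_2$-triple. Its use for $D$-modules on the nilpotent cone is borrowed from \cite{CEE09}. The Killing form vanishes on nilpotent elements, so both $\mathsf e$ and $\mathsf f$ are locally nilpotent on $\mathcal M$. Choose $v\neq0$ with $\mathsf ev=0$, and $k$ with $\mathsf f^kv=0$. Then
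\[ 0=\mathsf e^k\mathsf f^kv=k!\,\mathsf h(\mathsf h-1)\cdots(\mathsf h-k+1)v. \]
Thus $\mathsf h$ has an integer eigenvalue, and $2\sum x_i\partial_i$ has an eigenvalue congruent to $n$ modulo $2$. Up to sign, $2\sum x_i\partial_i$ is the derivative of the action of $\BC^\times$ on $\mathcal M$. Hence the scalar by which $-1$ acts is $(-1)^n$. \qed

\section{\texorpdfstring{Proof of Proposition \ref{prop transfer}}{Proof of the compatibility with transfer}}\label{sec transfer}

We regard a virtual character $\Theta$ as a function on the regular set, and put $I_\Theta:=|D|^{1/2}\Theta$, where $D$ is the Weyl discriminant. We use the formula for induced characters, and Casselman's theorem on characters of Jacquet modules (\cite{Cas77}). For twisted spaces, see \cite{LH17}.

\subsection{A formula for the dual character}
Let $\delta\in\wt G(F)$ be strongly regular. Let $A_\delta$ be the maximal split torus of its centralizer, and $\fa_\delta:=X_*(A_\delta)\otimes\R$. Fix a uniformizer $\varpi$. For $\mu\in X_*(A_\delta)$, let $P(\mu)$ be the parabolic subgroup with Levi factor $\Cent(\mu,G)$ whose unipotent radical is contracted by $\mu(\varpi)$.

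A parabolic $F$-subgroup $P$ normalized by $\delta$ has a Levi factor normalized by $\delta$, because $\delta$ is semisimple. So $P$ is of the form $P(\mu)$, and the $\mu$ with $P(\mu)=P$ are the lattice points of a relatively open cone of dimension $\dim\fa_P^\theta$. These cones partition $\fa_\delta$. The formula for induced characters gives
\[ I_{\inv\Theta}(\delta)=\sum_{\delta P\delta^{-1}=P}(-1)^{\dim\fa_P^\theta}I_{r_P\Theta}(\delta). \]

Put $I^\mu_\Theta(\delta):=I_{r_{P(\mu)}\Theta}(\delta)$, which depends only on the ray of $\mu$. The Euler characteristic with compact support is additive. Hence, for any sufficiently fine partition of $\fa_\delta$ into finitely many relatively open rational polyhedral cones $\mathfrak c$, and any lattice points $\mu_{\mathfrak c}\in\mathfrak c$,
\begin{equation}\label{eq Euler}
I_{\inv\Theta}(\delta)=\sum_{\mathfrak c}(-1)^{\dim\mathfrak c}\,I_\Theta^{\mu_{\mathfrak c}}(\delta).
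\end{equation}

For $k\gg0$ the element $\mu(\varpi)^k\delta$ is strongly regular, and Casselman's theorem gives
\[ I_\Theta(\mu(\varpi)^k\delta)=I_{r_{P(\mu)}\Theta}(\mu(\varpi)^k\delta). \]
The right hand side is defined for all $k\in\Z$. Since $\mu(\varpi)$ is central in the twisted Levi subspace, it is a finite linear combination of sequences $z^k$ with $z\in\BC^\times$. Such a combination is determined by its values for $k\gg0$. We obtain the following description.
\begin{itemize}
\item[$(*)$] The number $I^\mu_\Theta(\delta)$ is the value at $k=0$ of the unique finite combination of exponentials that equals $I_\Theta(\mu(\varpi)^k\delta)$ for $k\gg0$.
\end{itemize}

\subsection{Stability and transfer}
A stable conjugation between two strongly regular elements of $G'(F)$ induces an $F$-isomorphism of their centralizers. So $(*)$ and \eqref{eq Euler}, applied to $G'$, show that $\inv_{G'}\eta$ is stable.

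By the Weyl integration formula, $\Theta=\Tran_s\eta$ means that
\begin{equation}\label{eq char transfer}
I_\Theta(\delta)=\sum_\gamma\Delta(\gamma,\delta)I_\eta(\gamma)
\end{equation}
for all strongly regular $\delta$. Here $\gamma$ runs over lifts to $G'(F)$ of representatives of the stable classes of norms of $\delta$. The factor $\Delta$ is the transfer factor without $\Delta_{IV}$, up to a positive constant depending only on the centralizers.

Each $\gamma$ comes with an isogeny $A_\delta\to A_\gamma/A_{Z'}$. After replacing $\mu\in X_*(A_\delta)$ by a positive multiple, we may lift its image to $\mu_\gamma\in X_*(A_\gamma)$ for every $\gamma$. For $k\gg0$, the elements $\mu_\gamma(\varpi)^k\gamma$ represent the stable classes of norms of $\mu(\varpi)^k\delta$. Moreover, there is $z_\gamma\in\BC^\times$ with
\[ \Delta\big(\mu_\gamma(\varpi)^k\gamma,\mu(\varpi)^k\delta\big)=z_\gamma^k\,\Delta(\gamma,\delta). \]
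This is read off from the definitions in \cite[\S 4]{KS99}. The factor $\Delta_I$ depends only on the tori. For $\Delta_{II}$, choose $\chi$-data that are trivial on the asymmetric orbits. Symmetric restricted roots are trivial on the split torus $A_\delta$, so $\Delta_{II}$ does not change. Finally, the cohomology class defining $\Delta_{III}$ is multiplied by the $k$-th power of a fixed class.

Applying $(*)$ to both sides of \eqref{eq char transfer}, we get
\[ I_\Theta^\mu(\delta)=\sum_\gamma\Delta(\gamma,\delta)I_\eta^{\mu_\gamma}(\gamma). \]
Choose a partition of $\fa_\delta$ that is fine enough for $\delta$, and whose preimage in each $\fa_\gamma$ is fine enough for $\gamma$. Taking preimages raises dimensions by $\dim A_{Z'}$. Thus \eqref{eq Euler} gives
\[ I_{\inv\Theta}(\delta)=(-1)^{\dim A_{Z'}}\sum_\gamma\Delta(\gamma,\delta)I_{\inv\eta}(\gamma), \]
which is the assertion. \qed

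\section{\texorpdfstring{Proof of Proposition \ref{prop intertwining}}{Proof of the compatibility with intertwining operators}}\label{sec intertwining}

\subsection{The Aubert functor and parabolic induction}
The functors $\AZ i_P$ and $i_{\ov P}\AZ$ are known to be isomorphic (see \cite{CK26}). We need a specific isomorphism.

Let $P=MN$. The parabolic subgroups contained in $P$ are the $RN$ with $R$ parabolic in $M$, and $X_{RN}(V)=i_PX_R(r_PV)$. So $i_PC^\bullet(r_PV)$ is a subcomplex of $C^\bullet(V)$, and we obtain a natural map
\[ p_P:i_P\AZ r_PV\to\AZ V. \]
For a representation $U$ of $M(F)$, let $\kappa_P:U\to r_{\ov P}i_PU$ be the embedding given by the open cell. It sends $u$ to the class of any $f$ supported in $P\ov N$ with $\int_{\ov N}f=u$. Define
\[ \iota_P:=p_{\ov P}\circ i_{\ov P}\AZ(\kappa_P):\ i_{\ov P}\AZ U\to\AZ i_PU. \]
This map is natural in $U$. The maps $p_P$ are transitive by construction, and the maps $\kappa_P$ are transitive by Fubini's theorem. Hence
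\begin{equation}\label{eq transitive}
\iota_{RN}=\iota_P\circ i_{\ov P}(\iota_R).
\end{equation}

Let $B$ be the ring of regular functions on the torus of unramified characters of $M(F)$, and let $\pi_B=\pi\otimes B$ be the universal unramified twist of $\pi$.

\begin{lemma}\label{lem iota}
Let $\pi$ be irreducible. Then $\iota_P$ is an isomorphism for $U=\pi$ and for $U=\pi_B$.
\end{lemma}

\begin{proof}
We first prove surjectivity when $U=\pi$ is supercuspidal. Put $V=i_P\pi$ and $d=\dim A_M$. Choose simple roots $\Delta$ for which $P$ is standard. For standard $Q=M_QN_Q$, let $\Delta_Q\subseteq\Delta$ be the simple roots of $M_Q$. Represent each double coset $PwQ$ by its Weyl element $w$ of minimal length. The union of the double cosets with $w$ of length at least $m$ is open, and the functions supported in it define a subspace $F^mX_Q(V)$.

This filtration is preserved by $\partial$. Its graded pieces are direct sums of spaces $X_{Q,w}$, described by the geometric lemma (\cite{BZ77}). For $Q'\subset Q$, the graded differential sends $X_{Q,w}$ into $X_{Q',w}$, since every other $(P,Q')$-double coset in $PwQ$ has a longer representative.

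Suppose that $\dim\fa_Q=d$ and $X_{Q,w}\neq0$. Since $\pi$ is supercuspidal, $w\Delta_Q=\Delta_P$. In particular, $w$ determines $Q$. There are two cases.

If $w\alpha<0$ for all $\alpha\in\Delta\setminus\Delta_Q$, then $wQw^{-1}=\ov P$. In this case $X_{Q,w}$ is the image of $i_{\ov P}(\kappa_P)$.

Otherwise, choose $\alpha\in\Delta\setminus\Delta_Q$ with $w\alpha>0$, and let $Q_1=M_1N_1$ correspond to $\Delta_Q\cup\{\alpha\}$. Then $w$ is also minimal for $PwQ_1$, and $w^{-1}Pw\cap M_1=Q\cap M_1$. The geometric lemma gives
\[ X_{Q_1,w}\cong i_{Q_1}i_{Q\cap M_1}(w^{-1}\pi),\qquad X_{Q,w}\cong i_Q(w^{-1}\pi). \]
Both identifications are given by integration over $(N_1\cap w^{-1}Pw)\backslash N_1$. So the map $X_{Q_1,w}\to X_{Q,w}$ is the isomorphism of induction in stages. As $w$ determines $Q$, it is the only non-zero component of the graded differential on $X_{Q_1,w}$.

By descending induction on $m$, the space $C^d(V)$ is spanned by $\partial C^{d-1}(V)$ and the image of $i_{\ov P}(\kappa_P)$. Thus $\iota_P$ is surjective.

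A general irreducible $\pi$ is a quotient of some $i_R\sigma$ with $\sigma$ supercuspidal. So $\iota_P$ is surjective for $\pi$, by \eqref{eq transitive} and right exactness. Its source and target have the same finite length, because $\inv$ commutes with induction. Hence it is bijective.

For $U=\pi_B$, the map $\iota_P$ is $B$-linear and commutes with specialization. Both sides are $B$-admissible, by the geometric lemma, and the source is a free $B$-module. All specializations at closed points are bijective. So $\iota_P$ is injective, and it is surjective by Nakayama's lemma.
\end{proof}

\subsection{Standard intertwining operators}

\begin{thm}\label{thm J}
Let $P$ and $Q$ be parabolic subgroups with Levi factor $M$, and let $\pi$ be an irreducible representation of $M(F)$. As rational functions of the unramified twist,
\begin{equation}\label{eq J}
\AZ\big(J_{Q|P}(\pi_\nu)\big)\circ\iota_P=\iota_Q\circ J_{\ov Q|\ov P}(\AZ\pi_\nu).
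\end{equation}
\end{thm}

\begin{proof}
After multiplication by a non-zero element of $B$, both sides are $B$-linear maps of the universal families. By Lemma \ref{lem iota}, it suffices to prove \eqref{eq J} for generic $\nu$. It then holds wherever both operators are regular.

\emph{Step 1: $\pi$ is supercuspidal, $M$ is maximal and $Q=\ov P$.}
Write $\sigma=\pi_\nu$ and $V=i_{\ov P}\sigma$. Fix an orientation of $\fa_M$, so that $\AZ\sigma=\sigma$. For generic $\nu$, each of $r_PV$ and $r_{\ov P}V$ contains $\sigma$ exactly once, as a direct summand. We identify the first summand with $\sigma$ by $\kappa_{\ov P}$, and the second by evaluation at $1$. Then
\[ C^d(V)=i_P\sigma\oplus i_{\ov P}\sigma. \]
If $P$ and $\ov P$ are not conjugate, these summands are $X_P(V)$ and $X_{\ov P}(V)$. If they are conjugate, these are the two summands of $X_P(V)=X_{\ov P}(V)$.

The natural map $V\to i_{\ov P}\sigma$ is the identity. The natural map $V\to i_P\sigma$ corresponds by Frobenius reciprocity to the left inverse of $\kappa_{\ov P}$, so it is $J_{P|\ov P}$. The groups $P$ and $\ov P$ determine opposite sides of $\fa_G$ in $\fa_M$. Hence, up to a common sign,
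\[ \partial v=(J_{P|\ov P}v,\,-v). \]

Write $[x,y]$ for the class in $\AZ V$ of $(x,y)\in C^d(V)$. By definition, $\iota_{\ov P}(x)=[x,0]$. The map $r_{\ov P}(J_{\ov P|P})\circ\kappa_P:\sigma\to r_{\ov P}V$, followed by evaluation at $1$, is the identity. So the naturality of $p_{\ov P}$ gives $\AZ(J_{\ov P|P})\iota_P(v)=[0,v]$. Therefore
\[ \AZ(J_{\ov P|P})\iota_P(v)=[0,v]=[J_{P|\ov P}v,0]=\iota_{\ov P}(J_{P|\ov P}v). \]

\emph{Step 2: $\pi$ is supercuspidal.}
Suppose that $P$ and $Q$ are adjacent. Then $P=RN_1$ and $Q=\ov RN_1$, where $P_1=M_1N_1$ is parabolic in $G$ and $R$ is maximal in $M_1$. We have
\[ J_{Q|P}=i_{P_1}(J_{\ov R|R}),\qquad J_{\ov Q|\ov P}=i_{\ov P_1}(J_{R|\ov R}). \]
So \eqref{eq J} follows from Step 1 for $M_1$, from \eqref{eq transitive}, and from the naturality of $\iota_{P_1}$. In general, factor $J_{Q|P}$ along a minimal gallery and $J_{\ov Q|\ov P}$ along the opposite gallery.

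\emph{Step 3: the general case.}
Write $\pi$ as a quotient of $i_R\sigma$, with $\sigma$ supercuspidal. Induction in stages gives
\[ J_{Q|P}(i_R\sigma_\nu)=J_{RN_Q|RN_P}(\sigma_\nu),\qquad
J_{\ov Q|\ov P}(i_{\ov R}\AZ\sigma_\nu)=J_{\ov R\,\ov N_Q|\ov R\,\ov N_P}(\AZ\sigma_\nu). \]
These operators involve only roots that are non-trivial on $A_M$, so they are regular for generic $\nu\in\fa^*_{M,\BC}$. Step 2 and \eqref{eq transitive} give \eqref{eq J} for $i_R\sigma_\nu$. By naturality and right exactness, it passes to the quotient $\pi_\nu$.
\end{proof}

\subsection{Normalizing factors}
Let $Y$ be a representation of $W_F\times\SL_2^D(\BC)\times\SL_2^A(\BC)$. Define $\wh Y$ and $\phi_Y$ as for parameters, and put
\[ r(Y):=\frac{L(0,\phi_Y)}{\epsilon(0,\phi_Y)L(1,\phi_Y)},\qquad \omega(Y):=\frac{r(Y)}{r(\wh Y^\vee)}. \]
We regard these as meromorphic functions of the unramified twists of the irreducible summands of $Y$.

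\begin{lemma}\label{lem factors}
If $Y$ is bounded on $W_F$, then $\omega$ is holomorphic and non-zero at $Y$. If $Y$ is also self-dual, then $\omega(Y)=(-1)^m$, where $m$ is the number of summands $1\otimes S_a\otimes S_b$ of $Y$ with $a+b$ even.
\end{lemma}

\begin{proof}
The function $\omega$ is multiplicative, so consider $Y=\tau\otimes S_a\otimes S_b$ with $\tau$ irreducible. Put
$\omega_0:=(\epsilon(0,\tau^\vee)/\epsilon(0,\tau))^{ab}$.
Recall that $\epsilon(t,\tau)$ is an exponential function of $t$. If $\tau$ is ramified, the $L$-factors are trivial and $\epsilon(0,\phi_Y)=\epsilon(0,\tau)^{ab}$. Thus $\omega(Y)=\omega_0$.

Let $\tau$ be an unramified character with $L(t,\tau)=(1-zq^{-t})^{-1}$, where $q$ is the order of the residue field. Then
\[ L(t,\tau\otimes S_a)=\big(1-zq^{-t-\frac{a-1}2}\big)^{-1},\qquad
\epsilon(t,\tau\otimes S_a)=\epsilon(t,\tau)^a\big(-zq^{\frac12-t}\big)^{a-1}. \]
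The product of the quotients of $L$-factors over the $b$ summands of $\phi_Y$ telescopes, and we get
\[ r(Y)=\epsilon(0,\tau)^{-ab}\,(-zq^{1/2})^{-(a-1)b}\,\frac{1-zq^{-(a+b)/2}}{1-zq^{(b-a)/2}}. \]
To obtain $r(\wh Y^\vee)$, replace $\tau$ by $\tau^\vee$ and $z$ by $z^{-1}$, and exchange $a$ and $b$. Hence
\[ \omega(Y)=\omega_0\,(-z)^{a+b-1-2ab}\,\frac{1-zq^{-(a+b)/2}}{1-z^{-1}q^{-(a+b)/2}}. \]
This is holomorphic and non-zero for $|z|=1$.

In both cases $\omega(Y)\omega(Y^\vee)=1$. If $\tau$ is self-dual and non-trivial, then $\omega(Y)=1$. If $\tau$ is trivial, then $\omega(Y)=(-1)^{a+b-1}$. The lemma follows.
\end{proof}

\subsection{End of the proof}
Regard $\fn_P$ and $\fn_Q$ as representations through $\psi_M$. They are isomorphic, by means of $\Ad(s)^{\pm1}$. Cancelling $\fn_P\cap\fn_Q$, we find
\[ \fv=\fn_P\cap\fn_{\ov Q}\cong\fn_{\ov P}\cap\fn_Q\cong\fv^\vee. \]
The normalizing factors of $J_{Q|P}$ for $\psi$ and of $J_{\ov Q|\ov P}$ for $\hpsi$ are $r(\fv_\nu)$ and $r(\wh{\fv_\nu}{}^\vee)$, where $\fv_\nu$ is the twist of $\fv$ by $\nu$. By Lemmas \ref{lem factors} and \ref{lem sign}(4), their quotient is holomorphic at $\nu=0$, with value $\varepsilon_\psi(s)\varepsilon_{\psi_M}(s)$.

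Extend scalars from $B$ to the ring of germs of holomorphic functions at $\nu=0$. The functor $\AZ$ commutes with this extension. By assumption, the normalized operator for $(\pi,\psi)$ is an isomorphism over this ring. Hence so is its image under $\AZ$. By Lemma \ref{lem iota} and Theorem \ref{thm J}, the operator $\mathcal R_{\ov Q|\ov P}(\AZ\pi,\hpsi)$ is defined, and
\begin{equation}\label{eq R}
\AZ\big(\mathcal R_{Q|P}(\pi,\psi)\big)\circ\iota_P=\varepsilon_\psi(s)\varepsilon_{\psi_M}(s)\ \iota_Q\circ\mathcal R_{\ov Q|\ov P}(\AZ\pi,\hpsi).
\end{equation}

It remains to treat $T_n$. Let $\ov T_n:i_{\ov Q}\AZ\pi\to i_{\ov P}\AZ\pi$ be its analogue for $\AZ\wt\pi$ and $\ov P$. The automorphism $\Ad(n)$ preserves the Killing form, so its determinant on $\mathrm{Lie}(G)/\mathrm{Lie}(M)$ is $\pm1$. Thus the Jacobian of $\Ad(n):\ov N_Q\to\ov N_P$ is $c(n)^{-1}$. The only choice in the definition of $\iota_P$ is the measure on $\ov N_P$. Transport of structure therefore gives
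\[ \AZ\big(c(n)^{-1/2}T_n\big)\circ\iota_Q=c(n)^{-1}\,\iota_P\circ\big(c(n)^{1/2}\,\ov T_n\big), \]
that is, $\AZ(T_n)\circ\iota_Q=\iota_P\circ\ov T_n$. Together with \eqref{eq R}, this shows that $\iota_P$ is the isomorphism asserted in Proposition \ref{prop intertwining}. \qed

\section{Aubert--Zelevinsky involution of packets of classical groups}\label{sec classical}

Let $G$ be a quasi-split symplectic, special orthogonal or unitary group. Let $E$ be the quadratic extension in the unitary case, and $E=F$ otherwise. Even orthogonal groups are treated modulo outer conjugation. A parameter $\psi$ gives an $N$-dimensional (conjugate-)self-dual representation
\[ \psi_{\GL}=\bigoplus_{i\in I}\psi_i,\qquad \psi_i=\tau_i\otimes S_{a_i}\otimes S_{b_i}, \]
with $\tau_i$ irreducible representations of $W_E$, and a representation $\pi_\psi$ of $\GL_N(E)$.

In this section, $\eta_\psi$ and $\Pi_\psi$ denote the objects constructed in \cite{Art13, Mok15}, both for $\psi$ and for $\hpsi$. For the dependence of those works on the twisted weighted fundamental lemma, see \cite{AGIKMS}. The character $\eta_\psi$ is determined by its twisted transfer $\tr\wt\pi_\psi$, where $\wt\pi_\psi$ is the Whittaker normalized extension of $\pi_\psi$.

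\begin{thm}\label{thm classical}
For every local Arthur parameter $\psi$ of $G$, we have
\begin{equation}\label{eq classical}
\inv_G(\eta_\psi)=(-1)^{\ell(\psi)}\eta_{\hpsi}.
\end{equation}
The packet $\Pi_\psi$ satisfies \eqref{P}, and $\pi(\hpsi,\rho\,\varepsilon_\psi)=\wh{\pi(\psi,\rho)}$. If $s\in S_\psi$ acts by $\pm1$ on $\psi_i$ for $i\in I_\pm$, where $I=I_+\sqcup I_-$, then
\begin{equation}\label{eq explicit}
\varepsilon_\psi(s)=\prod_{\substack{i\in I_-,\ j\in I_+\\ \tau_i\cong\tau_j}}(-1)^{\min(a_i,a_j)\min(b_i,b_j)}.
\end{equation}
\end{thm}

\begin{proof}
First, \eqref{eq classical} holds for general linear groups. There $\wh{\pi_\psi}=\pi_{\hpsi}$ and $d(\pi_\psi)=\rk\fh_\psi$. Moreover $\rk\fh_\psi\equiv\ell(\psi)\pmod2$ by Lemma \ref{lem sign}(2), since the centralizer of $\psi$ is connected.

For $G$ classical, \eqref{eq Lefschetz} gives $\inv(\tr\wt\pi_\psi)=b(\psi)\tr\wt\pi_{\hpsi}$ for some sign $b(\psi)$. By Proposition \ref{prop transfer}, $\inv_G(\eta_\psi)=b(\psi)\eta_{\hpsi}$. We compute $b(\psi)$ in three steps.

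\emph{Step 1: $\psi_{\GL}$ is irreducible.}
Then $S_\psi$ is central, so $\eta_\psi$ and $\eta_{\hpsi}$ are sums of irreducible characters with positive coefficients. Hence $b(\psi)=(-1)^{d(\pi)}$ for every member $\pi$ of $\Pi_\psi$. Let $\wh M$ be the centralizer of the diagonal torus of $\SL_2^A(\BC)$, and let $\phi_M$ be the tempered parameter of $M$ obtained by restricting $\psi$ to $W_F\times\SL_2^D(\BC)$. The packet $\Pi_\psi$ contains the $L$-packet of $\phi_\psi$ (\cite[Proposition 7.4.1]{Art13}, \cite[Proposition 8.4.1]{Mok15}). So we may take for $\pi$ the Langlands quotient attached to a twist of $\pi(\phi_M,1)$. By \cite[Proposition 5.8]{LLS24}, Remark \ref{rmk compare} and Lemma \ref{lem sign},
\[ d(\pi)\equiv\dim\fh_{\phi_M}\equiv\dim\fh_\psi\equiv\ell(\psi)\pmod 2. \]

\emph{Step 2: the $\psi_i$ are distinct and (conjugate-)self-dual.}
Let $M=\prod_i\GL_{N_i}(E)$, where $N_i=\dim\psi_i$, and let $\psi_M=\prod_i\psi_i$. Let $u\in\wt S_{\psi_{\GL}}$ be the element that defines $G$ as a twisted endoscopic group. It preserves each factor of $\wh M$, and there it defines the classical group through which $\psi_i$ factors. Let $\ell_i$ be the integer \eqref{eq signs} for that group. The operator $\inv_{\wt M}$ is the tensor product of the operators for the factors. So Step 1 gives, for the Whittaker normalized extensions,
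\[ (-1)^d\AZ\wt\pi_{\psi_M}\cong(-1)^{\sum\ell_i}\,\wt\pi_{\hpsi_M}. \]
The second main theorem of \cite{AGIKMS} (stated as \cite[Theorem 2.5.3]{Art13} for $E=F$) says that $\wt\pi_\psi\cong\CI_P(\wt\pi_{\psi_M},\psi_{\GL})$. By Remark \ref{rmk opposite}, it also gives $\wt\pi_{\hpsi}\cong\CI_{\ov P}(\wt\pi_{\hpsi_M},\hpsi_{\GL})$. Proposition \ref{prop intertwining} now yields
\[ b(\psi)=\varepsilon_{\psi_{\GL}}(u)\,\varepsilon_{\psi_M}(u)\,(-1)^{\sum\ell_i}. \]
By Lemma \ref{lem sign}(1), the first two factors are $(-1)^{\ell(\psi_{\GL})+\ell(\psi)}$ and $(-1)^{\ell(\psi_M)+\sum\ell_i}$. By Lemma \ref{lem sign}(3), we conclude that $b(\psi)=(-1)^{\ell(\psi)}$.

\emph{Step 3: the general case.}
The parameter $\psi$ comes from a Levi subgroup $\GL_k(E)\times G_0$, with a parameter of $G_0$ as in Step 2, and $\eta_\psi$ is induced from this Levi subgroup. Since $\inv$ commutes with induction, \eqref{eq classical} follows from Lemma \ref{lem sign}(3).

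The endoscopic groups of $G$ are products of classical and general linear groups, so \eqref{eq classical} holds for them too. Thus the stable characters of Arthur and Mok for $\hpsi$ are those of \eqref{eq dual objects}. Since a packet for $\hpsi$ exists, Theorem \ref{thm duality}(1) gives \eqref{P} and the formula for $\pi(\hpsi,\rho\,\varepsilon_\psi)$.

Finally, the $(-1)$-eigenspace of $s$ on $\fh_\psi$ is $\bigoplus_{i\in I_-,\,j\in I_+}\mathrm{Hom}_{W_E}(\psi_i,\psi_j)$. If $\tau_i\cong\tau_j$, the $(i,j)$ term has $\min(a_i,a_j)\min(b_i,b_j)$ irreducible summands under $\SL_2(\BC)\times\SL_2(\BC)$. Otherwise it is zero. This proves \eqref{eq explicit}.
\end{proof}

\end{document}
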